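\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}

\title{The Integrality Gap of Partial Totally Balanced Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lagrangian relaxation reduces a partial covering problem to the task of merging two solutions. We determine how much this merger must cost when the set system is totally balanced.

Mestre (\emph{STACS 2008}) proved that the standard linear relaxation satisfies $\IP\le(1+3^{1-k})\LP+k\,c_{\max}$ for every positive integer $k$, where $c_{\max}$ is the largest cost of a set. We prove that $3$ can be replaced by $8$, and by no larger number: for every $k$, some instance has $\IP>(1+8^{-k})\LP+k\,c_{\max}$.

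We also show that the worst additive gap is $c_{\max}\log_8(\LP/c_{\max})$, up to an error of $2c_{\max}$. The upper bounds are achieved in polynomial time by a dependent rounding scheme whose cost is charged to the entropy of its choices.
\end{abstract}

\section{Introduction}

Lagrangian relaxation is a standard way of handling a tractable problem that has been burdened with one extra constraint. It has served this purpose for budgeted spanning trees \cite{RG96}, for partial multicuts \cite{GNS06}, and for covering problems in general \cite{KPS06}.

This paper concerns Partial Cover. We are given a collection $\mathcal S$ of subsets of a universe $U$, nonnegative costs $c$ on the sets, nonnegative profits $p$ on the elements, and a target $P$. A \emph{partial cover} is a subcollection whose union has profit at least $P$, and we seek the cheapest one. Moving the profit constraint into the objective gives a prize-collecting problem. For a suitable multiplier this problem has two optimal solutions, one on each side of the target, and these must be merged.

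When the element-set incidence matrix is totally balanced, the prize-collecting problem has an integral linear relaxation. The whole integrality gap of the partial problem is then due to the merger. Our aim is to measure it.

\subsection{Related Work}

A $0,1$ matrix is \emph{totally balanced} if no submatrix is the edge-vertex incidence matrix of a cycle of length at least three. It is \emph{balanced} if this holds for odd cycles. Covering polytopes of balanced matrices are integral \cite{B72,FHO74}, and totally balanced covering problems can be solved greedily \cite{HKS85}. Broin and Lowe \cite{BL86} gave a dynamic program for the totally balanced prize-collecting problem with a bound on the number of sets.

K\"onemann, Parekh and Segev \cite{KPS06} turn any Lagrangian multiplier preserving approximation into one for Partial Cover, losing a factor $\frac43+\epsilon$. Inamdar and Varadarajan \cite{IV18} reduce Partial Cover to rounding the Set Cover relaxation, losing a constant factor. Correa and Levin \cite{CL09} give approximation schemes for several integral covering problems with one additional covering constraint.

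The closest work is that of Mestre \cite{M08}, who addressed a question of Golovin, Nagarajan and Singh \cite{GNS06} on Partial Totally Balanced Cover (P-TBC). Let $\IP$ and $\LP$ be the integral and fractional optima. He proved
\begin{equation}\label{eq:old}
\IP\le\Big(1+\frac1{3^{k-1}}\Big)\LP+k\,c_{\max}\qquad(k=1,2,\dots),
\end{equation}
and showed that for large $k$ this fails if the last term is halved. In terms of $L=\LP/c_{\max}$, the bound \eqref{eq:old} limits the additive gap to $(\log_3L+O(1))\,c_{\max}$, whereas his examples, evaluated directly, have gap $(\log_8L-O(1))\,c_{\max}$. We know of no later improvement of either bound.

\subsection{Our Results and Outline of the Paper}

Section~\ref{sec:LR} sets up the relaxation. In Section~\ref{sec:main} we prove \eqref{eq:old} with $8$ in place of $3$, which is an improvement for every $k\ge2$. We also show, for every $k$, that the new inequality fails when $8^{k-1}$ is replaced by $8^k$. Thus the base is optimal. The same arguments place the worst additive gap between $c_{\max}\log_8L$ and $c_{\max}(\log_8L+2)$. Section~\ref{sec:app} transfers the upper bound to problems such as Partial Multicut on Trees.

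Several ingredients come from earlier work. The tree that relates the two solutions, and the idea of splitting it repeatedly, are Mestre's \cite{M08}, and our lower bound is a modification of his example. Working with adjacent Lagrangian optima goes back at least to Ravi and Goemans \cite{RG96}. Random steps that preserve marginals and one linear form are the basis of dependent rounding \cite{S01,GKPS06}; see also \cite{AS04}. What is new is the splitting rule and its analysis. Mestre pays up to $c_{\max}$ for each split. We pay only for the increase in the marginal of one set, and we bound that increase by the entropy of the split plus the drop in a bounded potential.

\section{Lagrangian relaxation}\label{sec:LR}

Let $A$ be the element-set incidence matrix, assumed totally balanced, and let $b=p(U)-P$. We assume that the instance is feasible and scale the costs so that $c_{\max}=1$. The standard relaxation is
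\[
\LP=\min\{c\cdot x:(x,r)\in Q,\ p\cdot r\le b\},\qquad
Q=\{(x,r):Ax+r\ge1,\ 0\le x,r\le1\}.
\]
The upper bounds on the variables do not affect the optimum. We use one external fact: if $M$ is balanced, then $\{z:Mz\ge1,\ 0\le z\le1\}$ is integral \cite{B72,FHO74}. Since $[A\ I]$ is totally balanced, $Q$ is integral. We call the columns of $A$ \emph{set columns} and those of $I$ \emph{element columns}, and we identify a $0,1$ vector with its set of columns.

Let $(x^*,r^*)$ be an optimal vertex of the relaxation. If $x^*$ is integral then $\IP=\LP$, so assume it is not. Then $(x^*,r^*)$ is the point where an edge of $Q$ crosses the hyperplane $p\cdot r=b$. Write the ends of this edge as $Z\cup R$ and $Z\cup B$, with $Z,R,B$ disjoint, so that $p\cdot r<b$ at $Z\cup R$ and $p\cdot r>b$ at $Z\cup B$. The columns in $R$ are \emph{red} and those in $B$ are \emph{blue}.

A row of $[A\ I]$ is \emph{tight} if its constraint holds with equality at $(x^*,r^*)$. Equality then holds at both ends of the edge. Hence a tight row that meets $R\cup B$ contains exactly one red and one blue column.

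Let $y_i\ge0$ and $\lambda\ge0$ be optimal multipliers for the rows and for the constraint $p\cdot r\le b$. The \emph{Lagrangian cost} $\hat c_v$ of a column $v$ is $c_j$ for set $j$ and $\lambda p_i$ for element $i$. By complementary slackness, $y$ is supported on tight rows and
\begin{equation}\label{eq:cs}
\hat c_v=\sum_{\text{rows $i$ containing $v$}}y_i\qquad(v\in R\cup B).
\end{equation}
In particular $\hat c(R)=\hat c(B)$. If $\lambda=0$, then $Z\cup R$ is a feasible solution of cost $\LP$. So we also assume $\lambda>0$.

\section{Partial Totally Balanced Cover}\label{sec:main}

\begin{theorem}\label{thm:main}
For every positive integer $k$, every instance of P-TBC satisfies
\[
\IP\le\Big(1+\frac1{8^{k-1}}\Big)\LP+k\,c_{\max}.
\]
A partial cover meeting all these bounds can be found in deterministic polynomial time. Conversely, for every positive integer $k$, some instance satisfies
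\[
\IP>\Big(1+\frac1{8^{k}}\Big)\LP+k\,c_{\max}.
\]
\end{theorem}

\begin{theorem}\label{thm:add}
Let $G(L)$ be the supremum of $(\IP-\LP)/c_{\max}$ over the instances of P-TBC with $\LP\le L\,c_{\max}$. Then $\log_8L\le G(L)\le\log_8L+2$ for all $L\ge1$.
\end{theorem}

We prove the upper bounds first, under the assumptions of Section~\ref{sec:LR}. Put $\gamma=1/\ln8=0.48089\ldots$. Minimizing over $s$ gives
\begin{equation}\label{eq:tangent}
s-\log_8s\ge\gamma(1-\ln\gamma)>0.83\qquad(s>0).
\end{equation}

\subsection{The merger tree}

Let $T$ be the graph on $R\cup B$ in which two columns are adjacent if some tight row contains both, and let $E$ be its edge set. This is a polyhedral version of the merger graph of \cite{M08}.

\begin{lemma}\label{lem:tree}
The graph $T$ is a tree. Each element vertex is a leaf adjacent to a set vertex. If $D$ is a vertex cover of $T$, then $Z\cup D\in Q$.
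\end{lemma}

\begin{proof}
Within any component of $T$ we may add a small amount, of either sign, to the red variables and subtract it from the blue ones without leaving $Q$. The smallest face of $Q$ containing $(x^*,r^*)$ has dimension one, so $T$ is connected. It has no cycle because $[A\ I]$ is totally balanced. It has a set vertex because $x^*$ is fractional. An element column lies in one row only, and that row contains no other element column. This gives the second claim.

A row that misses $Z$ contains a red and a blue column. Choose two vertices of $T$ in this row at minimum distance. If they were not adjacent, this row and the tight rows along the path between them would form a cycle submatrix. So the row contains both ends of an edge, and hence meets $D$.
\end{proof}

Let $y_e$ be the sum of $y_i$ over the tight rows that give the edge $e$. By \eqref{eq:cs}, $\hat c_v=\sum_{e\ni v}y_e$. Every edge has a set vertex as an end, so $y_e\le1$.

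For a vertex cover $D$, let $(x,r)$ be the vector of $Z\cup D$ and define
\[
\cost(D)=c\cdot x,\qquad u(D)=\lambda(b-p\cdot r),\qquad\sigma(D)=\hat c(D)-y(E).
\]
If the \emph{surplus} $u(D)$ is nonnegative, then $x$ is a partial cover. The \emph{overlap} $\sigma(D)$ is the $y$-weight of the edges with both ends in $D$. We have
\begin{equation}\label{eq:identity}
\cost(D)=\LP+\sigma(D)+u(D).
\end{equation}
Indeed, $\cost(D)-u(D)-\sigma(D)$ does not depend on $D$. Both $R$ and $B$ have overlap zero, and a convex combination of them has cost $\LP$ and surplus zero.

Put $\alpha=-u(B)>0$ and $\beta=u(R)>0$. Let $C$ be the total cost of the blue set vertices, and let $\eta=\min\{1,C/\beta\}$. Applying \eqref{eq:identity} to $B$ gives
\begin{equation}\label{eq:LP}
\LP\ge\alpha+C\ge\alpha+\eta\beta.
\end{equation}

We move between $B$ and $R$ by means of \emph{labelings} $t:E\to[0,1]$. An edge $e$ \emph{offers} $t_e$ to its red end and $1-t_e$ to its blue end. Let $X_v(t)$ be the largest offer made to $v$. The \emph{mass} $w_e$ of an edge is $y_e$ if it ends in a blue element vertex, $-y_e$ if it ends in a red element vertex, and $0$ otherwise. Define
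\[
\sigma(t)=\sum_v\hat c_vX_v(t)-y(E),\qquad u(t)=-\alpha+\sum_ew_et_e.
\]
If $t$ is integral, then $D_t=\{v:X_v(t)=1\}$ is a vertex cover with overlap $\sigma(t)$ and surplus $u(t)$. The constant labelings $0$ and $1$ give $B$ and $R$, so $w(E)=\alpha+\beta$. Every constant labeling has overlap zero.

A \emph{branch} at $v$ consists of the edges of a component of $T-v$, together with the edge joining that component to $v$.

\subsection{Repairing an infeasible solution}

\begin{lemma}\label{lem:repair}
Given an integral labeling $t$ with $u(t)=-d<0$, we can find in polynomial time a partial cover of cost at most $\LP+\sigma(t)+1+\eta d$.
\end{lemma}

\begin{proof}
We give one construction for each of the two terms in the definition of $\eta$.

For the first, call $w_e(1-t_e)$ the \emph{residual mass} of $e$. The total residual mass is $\beta+d$. Root $T$ at a set vertex, and let $v$ be a lowest set vertex whose subtree has residual mass at least $d$. Suppose that an edge from $v$ to an element leaf has residual mass at least $d$. Then we delete that leaf from $D_t$ and add $v$. This restores feasibility and costs at most $1$, which suffices by \eqref{eq:identity}.

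Otherwise every downward branch at $v$ has residual mass less than $d$. So some collection of these branches has total residual mass in $[d,2d)$. Change all their labels to $1$. The new surplus lies in $[0,d)$, and every edge that becomes doubly covered is incident to $v$. By \eqref{eq:identity}, the new cost is at most $\LP+\sigma(t)+1+d$.

For the second construction, let $g_v$ be the Lagrangian cost of the element leaves in $D_t$ adjacent to a red set vertex $v$. Adding $v$ and deleting these leaves preserves the vertex cover and raises the surplus by $g_v$. Call this a \emph{move}. All the moves together delete every blue element vertex, so $\sum_vg_v\ge u(R)-u(t)=\beta+d$.

The move at $v$ is free if $v\in D_t$. Otherwise all neighbors of $v$ lie in $D_t$, and the move costs $g_v$ plus the $y$-weight of the edges from $v$ to blue set vertices. So the moves cost at most $\sum_vg_v+C$ in total. Taking the fraction $d/\sum_vg_v$ of each move gains $d$ at cost at most $d+dC/\beta$. The greedy optimum of this fractional knapsack problem has at most one fractional move, and rounding it up costs at most $1$. Since $\cost(D_t)=\LP+\sigma(t)-d$, the result costs at most $\LP+\sigma(t)+1+dC/\beta$.
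\end{proof}

For $t=0$ the lemma gives $\IP\le\LP+1+\eta\alpha$. By \eqref{eq:LP}, this proves the upper bound of Theorem~\ref{thm:main} for $k=1$. If $\eta\alpha\le1$, it gives $\IP\le\LP+2$, which proves the remaining upper bounds of both theorems. From now on we assume
\begin{equation}\label{eq:large}
\eta\alpha>1.
\end{equation}

\subsection{Merging two solutions}

When $\eta$ is small, repairs are cheap and it pays to aim slightly below the target. Accordingly, let
\[
\mu=\frac{\eta}{1+\eta}\in\big(0,\tfrac12\big],\qquad
a=\begin{cases}1&\text{if }\mu\ge\frac1{12},\\[2pt]2&\text{if }\mu<\frac1{12},\end{cases}\qquad
\Delta=\frac{4(a-1)}{1+\eta}.
\]
By \eqref{eq:large} we have $(1+\eta)\alpha>1/\mu$, and therefore
\begin{equation}\label{eq:start}
(1+\eta)(\alpha-\Delta)/a>2.
\end{equation}

A \emph{state} is a labeling together with a set $F$ of \emph{active} edges of positive total mass $W=w(F)$. The active edges share one label $\theta$, and all other labels are integral. The \emph{size} of the state is $\omega=(1+\eta)W/a$.

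\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
\textsc{merge}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Make every edge active, with label $(\alpha-\Delta)/(\alpha+\beta)$.
\item While $\omega>4$, perform a \emph{split}, as described below.
\item With probability $\theta$ label all active edges $1$; otherwise label them all $0$.
\item If $u(t)\ge0$, return the sets in $Z\cup D_t$. Otherwise apply Lemma~\ref{lem:repair}.
\end{enumerate}
\end{minipage}}
\end{center}

The initial labeling has overlap $0$ and surplus $-\Delta$. Whenever a split is performed we have $W>2$, so the next lemma applies.

\begin{lemma}\label{lem:centroid}
If $W\ge2$, there is a set vertex $v$ and a partition of $F$ into two or three parts, each of mass in $(0,W/2]$, such that the active edges of each branch at $v$ lie in one part.
\end{lemma}

\begin{proof}
Start at any set vertex. While some branch has active mass greater than $W/2$, step into that branch. Since $|w_e|\le1$, we arrive at a set vertex, along an edge of mass zero. The branch behind us then has active mass less than $W/2$, so we never step back. The walk therefore ends at a set vertex $v$ all of whose branches have active mass at most $W/2$.

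Begin with one part for each branch. Merge each part of nonpositive mass with a part of positive mass, until all masses are positive. Then, while at least four parts remain, merge the two lightest. Neither operation creates a mass above $W/2$.
\end{proof}

Let the masses of the parts be $s_1W\ge s_2W\ge\cdots$, so that $\frac13\le s_1\le\frac12$. We call the $s_j$ \emph{shares}. We describe a split for $\theta\le\frac12$. If $\theta>\frac12$, we replace each label $t_e$ by $1-t_e$, apply the rule, and then complement the labels again.

\begin{description}
\item[Two-way split, used if $\theta\le s_1$.] Unite all parts but the first, so that the shares become $s_1$ and $s_2=1-s_1$. Choose part $j$ with probability $s_j$. Label it $\theta'=\theta/s_j$, and label the other part $0$.
\item[Three-way split, used if $\theta>s_1$.] Here $s_1<\frac12$, so there are three parts. Choose part $j$ with probability $s_j$, and then choose $i\ne j$ uniformly. Label part $i$ with $1$, part $j$ with $\theta'=(\theta-s_i)/s_j$, and the remaining part with $0$.
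\end{description}

In both cases part $j$ becomes the active set, so the new size is $s_j\omega\le\frac23\omega$. The new labels lie in $[0,1]$; for a three-way split this follows from $s_i<\theta\le\frac12\le s_i+s_j$.

Define the \emph{charge} $\chi$ to be $\min\{\theta,1-\theta\}$ for a two-way split and $\max\{\theta,1-\theta\}$ for a three-way split.

\begin{lemma}\label{lem:charge}
A split preserves the surplus and increases the expected overlap by at most $\chi$. Line~3 of \textsc{merge} preserves the expected overlap.
\end{lemma}

\begin{proof}
In every outcome the new labels, weighted by the shares, sum to $\theta$. So the surplus is unchanged. Moreover, every part has expected label $\theta$. This is clear for a two-way split. For a three-way split with $\theta\le\frac12$, part $j$ has expected label
\[
\frac{1-s_j}2+\frac12\sum_{i\ne j}(\theta-s_i)=\theta,
\]
and the case $\theta>\frac12$ follows by complementing.

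The value $X_z$ does not change if $z$ has no active edge, or if an inactive edge offers $1$ to $z$. For any other vertex $z\ne v$, all active edges at $z$ lie in one part. Then $X_z$ is the offer of that part, and its expectation is preserved. In Line~3 this argument applies to every vertex.

It remains to consider $v$. If $X_v$ can change, its old value $X$ is $\theta$ or $1-\theta$. The new value is at most $1$, so the increase is at most $1-X$. In a two-way split the new value is also at most the sum of two offers, each of expectation $X$. The expected increase is then at most $X$ as well. Since $\hat c_v\le1$, the lemma follows.
\end{proof}

\subsection{The cost of a split}

The base $8$ comes from the next lemma. Define
\[
q(\theta)=0.76\,\theta-0.64\,\theta^2,\qquad f(\theta)=\min\{q(\theta),q(1-\theta)\}.
\]
Since $q(\theta)-q(1-\theta)=0.12(2\theta-1)$, we have $f=q$ on $[0,\frac12]$. On that interval $f$ increases from $0$ to $0.22$.

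\begin{lemma}\label{lem:entropy}
Let $H=\sum_js_j\log_8(1/s_j)$ be the entropy of the shares used in a split. Then
\[
\chi+\Ex f(\theta')\le f(\theta)+H.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\theta\le\frac12$.

\medskip\noindent\emph{Case 1: a two-way split.}
Let $\delta=1-2s_1\in[0,\frac13]$ and $\xi=\delta^2/(1-\delta^2)\in[0,\frac18]$. Then $\Ex\theta'=2\theta$, $\Var\theta'=4\theta^2\xi$, and
\[
H=\frac13-\gamma\sum_{n\ge1}\frac{\delta^{2n}}{2n(2n-1)}\ge\frac13-\frac{\gamma\xi}2.
\]
Also $\Ex f(\theta')\le\Ex q(1-\theta')=q(1-2\theta)-2.56\,\theta^2\xi$. Expanding shows that
\[
q(\theta)-q(1-2\theta)+\tfrac13-\theta=1.92\,(\theta-\tfrac13)^2.
\]
As $1\ge8\xi$, we obtain
\[
f(\theta)+H-\chi-\Ex f(\theta')\ge\xi\Big(15.36\,(\theta-\tfrac13)^2+2.56\,\theta^2-\frac\gamma2\Big).
\]
The bracket is smallest at $\theta=\frac27$, where it equals $\frac{128}{525}-\frac\gamma2>0.243-0.241>0$.

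\medskip\noindent\emph{Case 2: a three-way split with $s_3\ge\frac1{12}$.}
The mean of $\theta'$ is $\bar\theta=3\theta-1$. Put $\delta_j=s_j-\frac13$ and $S=\sum_j\delta_j^2$. Using $2s_j\le1$ and $\sum_j\delta_j=0$, and summing over ordered pairs,
\begin{equation}\label{eq:var}
\Var\theta'=\sum_{i\ne j}\frac{(\delta_i+\bar\theta\delta_j)^2}{2s_j}\ge2(1-\bar\theta+\bar\theta^2)S\ge\frac32S.
\end{equation}
To estimate the entropy, let
\[
\varphi(z)=(1+z)\ln(1+z)-z=z^2\int_0^1\frac{1-\tau}{1+\tau z}\,d\tau.
\]
The ratio $\varphi(z)/z^2$ is decreasing. It equals $\frac12$ at $z=0$ and is less than $0.72$ at $z=-\frac34$. Let $S_+$ and $S_-$ be the contributions of the positive and the negative $\delta_j$ to $S$. At most two of the $\delta_j$ are positive, so
\[
S_-\le\Big(\sum_{\delta_j<0}\delta_j\Big)^2=\Big(\sum_{\delta_j>0}\delta_j\Big)^2\le2S_+.
\]
Since $3\delta_j\ge-\frac34$, it follows from this and \eqref{eq:var} that
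\[
\log_83-H=\frac\gamma3\sum_j\varphi(3\delta_j)\le3\gamma\,(0.5\,S_++0.72\,S_-)\le1.94\,\gamma S\le0.64\Var\theta'.
\]
On the other hand, $\Ex f(\theta')\le\Ex q(\theta')=q(\bar\theta)-0.64\Var\theta'$. Therefore
\begin{align*}
f(\theta)+H-\chi-\Ex f(\theta')&\ge q(\theta)+\log_83-(1-\theta)-q(3\theta-1)\\
&=5.12\,\theta^2-4.36\,\theta+0.4+\log_83\\
&\ge\log_83-0.528203125.
\end{align*}
This is positive, because $\log_83=0.52832\ldots$.

\medskip\noindent\emph{Case 3: a three-way split with $s_3<\frac1{12}$.}
We bound $\min\{\theta',1-\theta'\}$ by $\theta'$ if $\{i,j\}=\{1,2\}$, by $1-\theta'$ if $i=3$, and by $\frac12$ if $j=3$. Grouping the outcomes by $j$ gives
\[
\Ex\min\{\theta',1-\theta'\}\le\frac{s_1+s_3-s_2}2+\frac{s_2+s_3-s_1}2+\frac{s_3}2=\frac32s_3.
\]
Hence $\Ex f(\theta')\le0.76\cdot\frac32s_3=1.14\,s_3$.

Since $s_2\le s_1\le\frac12$, the entropy $H$ is at least that of $(\frac12,\frac12-s_3,s_3)$. The latter is concave in $s_3$, equals $\frac13$ at $0$, and exceeds $0.44$ at $\frac1{12}$. So $H\ge\frac13+1.25\,s_3$. Finally, $\theta>s_1\ge(1-s_3)/2>\frac{11}{24}$. Altogether,
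\[
\chi+\Ex f(\theta')-H\le\tfrac16+0.39\,s_3<0.2<q(\tfrac{11}{24})\le f(\theta).\qedhere
\]
\end{proof}

\subsection{The cost of the merger}

We first account for Lines 3 and 4. By \eqref{eq:identity} and Lemma~\ref{lem:repair}, an integral labeling with overlap $\sigma$ and surplus $u$ of either sign yields a partial cover of cost at most
\[
\LP+\sigma+1-\eta u+\big((1+\eta)u-1\big)^+.
\]
Line~3 produces surplus $-\Delta+(1-\theta)W$ with probability $\theta$, and $-\Delta-\theta W$ otherwise. The mean is $-\Delta$. In the first outcome, since $\omega\le4$,
\[
(1+\eta)u=a(1-\theta)\omega-4(a-1)\le(1-\theta)\omega.
\]
Accordingly, define the \emph{value} $V$ of a state recursively by
\[
V=\begin{cases}\theta\big((1-\theta)\omega-1\big)^+&\text{if }\omega\le4,\\[2pt]
\chi+\Ex V'&\text{if }\omega>4,\end{cases}
\]
where $V'$ is the value of the state after the split. Let $V_0$ be the value of the initial state. By Lemma~\ref{lem:charge}, the expected cost of the output of \textsc{merge} is at most
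\begin{equation}\label{eq:output}
\LP+1+\eta\Delta+V_0.
\end{equation}

\begin{lemma}\label{lem:value}
Let $M(\omega)=\max\{1,\omega-1\}$.
\begin{enumerate}
\item[(i)] Every state satisfies $V\le\log_8M(\omega)+f(\theta)+0.04$.
\item[(ii)] Every state with $\theta\omega\ge\frac43$ satisfies $V\le\log_8(\theta\omega)-\theta+1.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the largest possible number of remaining splits.

(i) If $\omega\le2$, then $V\le\theta(1-2\theta)^+\le f(\theta)+0.04$, because $0.24\,\theta-1.36\,\theta^2<0.04$. If $\omega=4$, then $V\le\frac9{16}<\log_83+0.04$. For fixed $\theta$ and $2\le\omega\le4$, the value is convex in $\omega$ and the claimed bound is concave. This settles all $\omega\le4$.

Let $\omega>4$. We claim that $\sum_jM(s_j\omega)\le\omega-1$. Call part $j$ \emph{large} if $s_j\omega>2$. If no part is large, the sum is at most $3$. If at least two are large, it is at most $(\omega-2)+1$. If exactly one is large, the sum is at most $\frac23\omega$ for a two-way split and at most $\frac12\omega+1$ for a three-way split. Each of these is at most $\omega-1$.

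By induction, Lemma~\ref{lem:entropy}, and the concavity of the logarithm,
\[
V-f(\theta)-0.04\le\sum_js_j\log_8\frac{M(s_j\omega)}{s_j}\le\log_8\sum_jM(s_j\omega)\le\log_8M(\omega).
\]

(ii) Let $\psi(\theta)=f(\theta)+\theta-\log_8\theta$. On $[\frac13,\frac12]$ we have $\psi''=\gamma/\theta^2-1.28>0$, and the end values are $1.043\ldots$ and $1.053\ldots$. On $[\frac12,1]$ we have
\[
\psi'=1.52-1.28\,\theta-\gamma/\theta\le1.52-2\sqrt{1.28\,\gamma}<0.
\]
So $\psi\le1.06$ on $[\frac13,1]$. Since $M(\omega)\le\omega$ here, (ii) follows from (i) when $\theta\ge\frac13$.

If $\theta<\frac13$, then $\omega>4$ and the next split is two-way. It preserves $\theta\omega$, its charge is $\theta$, and $\Ex\theta'=2\theta$. By induction, $V\le\theta+\log_8(\theta\omega)-2\theta+1.1$.
\end{proof}

\begin{lemma}\label{lem:merge}
Under assumption \eqref{eq:large}, the output of \textsc{merge} has expected cost at most $\LP+\log_8\LP+1.83$.
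\end{lemma}

\begin{proof}
Let $\theta$ and $\omega$ refer to the initial state. By \eqref{eq:start} we have $\theta\omega>2$, so Lemma~\ref{lem:value}(ii) applies. By \eqref{eq:LP} and $\eta\le1$,
\[
\LP\ge(\alpha-\Delta)+\eta(\beta+\Delta)=(\alpha+\beta)\big(\theta+\eta(1-\theta)\big)=a\,\theta\omega\Big(1-2\mu+\frac\mu\theta\Big).
\]
Now $\eta\Delta=4(a-1)\mu$ and $\log_8a=(a-1)/3$. So \eqref{eq:output} is at most $\LP+\log_8\LP+2.1-J$, where
\[
J=\theta+\log_8\Big(1-2\mu+\frac\mu\theta\Big)+(a-1)\Big(\frac13-4\mu\Big).
\]
We show that $J\ge0.27$. For fixed $a$ and $\theta$, the function $J$ is concave in $\mu$. It is therefore enough to check the ends of the ranges $[0,\frac1{12}]$, where $a=2$, and $[\frac1{12},\frac12]$, where $a=1$.

At $\mu=0$ we have $J=\theta+\frac13$. At $\mu=\frac12$ we have $J=\theta-\log_8\theta-\frac13>0.49$ by \eqref{eq:tangent}. At $\mu=\frac1{12}$ the last term of $J$ vanishes, and the weighted AM--GM inequality gives $\frac56+\frac1{12\theta}\ge(\frac54)^{2/3}(4\theta)^{-1/3}$. Thus, again by \eqref{eq:tangent},
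\[
J\ge\tfrac13\big(3\theta-\log_8(3\theta)\big)+\tfrac13\log_8\tfrac{75}{64}>0.27.\qedhere
\]
\end{proof}

Lemma~\ref{lem:merge} gives the upper bound of Theorem~\ref{thm:add}. Taking $s=8^{1-k}\LP$ in \eqref{eq:tangent} shows that
\[
\log_8\LP+1.83\le8^{1-k}\LP+k,
\]
which gives the upper bound of Theorem~\ref{thm:main}.

It remains to remove the randomness. The tree and the multipliers can be read off from an optimal vertex and an optimal dual solution. The initial active mass is $\alpha+\beta=\cost(R)-\cost(B)\le|\mathcal S|$. Each split multiplies it by at most $\frac23$, and no split occurs once it is at most $2$. So there are $O(\log|\mathcal S|)$ splits, each with at most six outcomes. We can list all executions of \textsc{merge} in polynomial time and keep the cheapest output.

\subsection{Integrality gap example}

We use the binary tree of \cite{M08}, with a different bottom level that improves the additive constant.

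\begin{lemma}\label{lem:example}
For every even $h\ge0$ there is an instance of P-TBC with
\[
c_{\max}=1,\qquad\LP\le\frac{22}9\,2^h,\qquad\IP-\LP\ge\frac{h+4}3-\frac1{60}.
\]
\end{lemma}

\begin{proof}
Put $N=2^h$, $n^*=(N-1)/3$ and $Y=(4N-2)/3$. Take a complete binary tree of height $h$, and attach four new vertices, called \emph{tips}, to each of its $N$ bottom nodes. The sets of the instance are the vertices. The root costs $\frac23$ and every other vertex costs $1$. Each edge is an element of profit $4N+1$, covered by its two ends. Each tip also covers a private element of profit $1$. The incidence matrix is totally balanced, since its rows are edges of a tree and singletons. The target is the total profit of the edges plus $4n^*+2+\frac1{50}$.

Each color class of the tree covers all edges. The class without the tips costs $Y$. The class with the tips costs $Y+\frac{10}3N$ and covers all $4N$ private elements. A convex combination of the two shows that
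\begin{equation}\label{eq:exLP}
\LP\le Y+\frac56\Big(4n^*+2+\frac1{50}\Big)=Y+\frac{10}3n^*+\frac53+\frac1{60}\le\frac{22}9N.
\end{equation}

An integral solution $D$ must cover every edge and contain at least $4n^*+3$ tips. In the binary tree, let $n_i$ be the number of nodes of height $i$ outside $D$, where the bottom nodes have height $0$. Let $\kappa_i$ be the number of doubly covered edges between heights $i$ and $i+1$, and let $\kappa=\sum_{i<h}\kappa_i$. Then $\kappa_i=2^{h-i}-n_i-2n_{i+1}$. Telescoping gives
\begin{equation}\label{eq:cong}
\sum_{i<h}\kappa_i(-2)^i\equiv-n_0\pmod N.
\end{equation}

We claim that a sum of terms $(-2)^i$, $i\ge0$, that is congruent to $-n^*$ modulo $N$ has at least $h$ terms. Repeatedly replace two equal terms $(-2)^i$ by $(-2)^{i+1}$ and $(-2)^{i+2}$, and discard all terms with exponent at least $h$. This preserves the residue and does not increase the number of terms. It ends with distinct exponents below $h$. The $N$ sums of this form have distinct residues, and $-n^*=\sum_{i<h}(-2)^i$. The claim follows.

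Write $n_0=n^*+g$. If $g\ge0$, add $g$ terms equal to $1$ to the sum in \eqref{eq:cong}; the claim gives $\kappa\ge h-g$. If $g\le0$, add $|g|$ pairs of terms $1$ and $-2$; the claim gives $\kappa\ge h+2g$.

A node of the binary tree costs $\frac13$ for each incident edge of that tree, plus $\frac23$ if it is a bottom node. So the nodes of the binary tree in $D$ cost $Y+(\kappa-2n_0)/3$ in total. In addition, $D$ contains at least $\max\{4n_0,4n^*+3\}$ tips. Treating $g\le0$ and $g\ge1$ separately, we get
\[
c(D)\ge Y+\frac{10}3n^*+\frac{\kappa-2g}3+\max\{4g,3\}\ge Y+\frac{10}3n^*+\frac h3+3.
\]
Comparing this with \eqref{eq:exLP} completes the proof.
\end{proof}

Given $k\ge1$, choose $j\in\{1,2\}$ so that $h=3k-4+j$ is even. Then $2^h=j\,8^{k-1}$, and
\[
\IP-\LP-k\ge\frac j3-\frac1{60}>\frac{11j}{36}\ge8^{-k}\LP.
\]
This completes the proof of Theorem~\ref{thm:main}.

Given $L\ge\frac{22}9$, choose the largest even $h$ with $\frac{22}92^h\le L$. Then $\log_8L<\frac h3+1.1<G(L)$. For $1\le L<\frac{22}9$, consider a single set of cost $1$ containing a single element of profit $1$. Letting $P$ tend to $0$ shows that $G(L)\ge1>\log_8L$. This completes the proof of Theorem~\ref{thm:add}.

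\section{Applications}\label{sec:app}

Following \cite{M08}, call a $0,1$ matrix \emph{$\rho$-separable} if it is a sum of $0,1$ matrices $A_1,\dots,A_\rho$ with the following property: whenever, for each $i$, we take the $i$th row from one of the summands, the resulting matrix is totally balanced. The matrix of Partial Multicut on Trees is $2$-separable \cite{M08}.

\begin{corollary}
Given an instance of Partial Cover with a $\rho$-separable matrix and its decomposition, we can find in polynomial time a partial cover of cost at most $(1+8^{1-k})\rho\,\LP+k\,c_{\max}$, simultaneously for all positive integers $k$.
\end{corollary}

\begin{proof}
We use the reduction of \cite{GNS06,M08}. Let $(x,r)$ be an optimal fractional solution. For each $i$, select a summand whose $i$th row has inner product at least $(1-r_i)/\rho$ with $x$. The selected rows form an instance of P-TBC for which $(\min\{\rho x,1\},r)$ is feasible. Any partial cover of that instance is a partial cover of the original one. Now apply Theorem~\ref{thm:main}.
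\end{proof}

For $\rho\ge2$, Mestre absorbs the additive term by guessing the $\lceil k/(\rho-1)\rceil$ most expensive sets of an optimal solution. The corollary lets his $(\rho+\epsilon)$-approximation use $k=1+\lceil\log_8(\rho/\epsilon)\rceil$ instead of $k=1+\lceil\log_3(\rho/\epsilon)\rceil$. This lowers the exponent of the running time; the approximation ratio is unchanged.

\section{Concluding remarks and open problems}

Theorem~\ref{thm:add} leaves only a bounded additive term undetermined. We do not know whether $G(L)-\log_8L$ converges. Our method also does not give a polynomial-time approximation of ratio exactly $\rho$ for $\rho$-separable matrices, since the guessing step would have to absorb a logarithmic number of sets.

Mestre asked whether \eqref{eq:old} extends to totally unimodular matrices. Appendix~\ref{app:TU} records that it does not, so Theorem~\ref{thm:main} does not extend to that class either.

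\appendix
\section{Partial Totally Unimodular Cover}\label{app:TU}

The instance below is essentially the black-box lower bound instance of \cite{M08} with its optimal sets deleted.

\begin{theorem}
For every $\epsilon<\frac13$ and every $k$, some instance of Partial Cover with a totally unimodular matrix has $\IP>(1+\epsilon)\LP+k\,c_{\max}$.
\end{theorem}

\begin{proof}
Let $n$ be even. The sets are the vertices of $K_{n,n}$, with cost $1$ on the left and $2$ on the right. Each edge is an element of profit $n+1$, and each right vertex has a private element of profit $1$. The matrix is a bipartite incidence matrix with unit rows added, so it is totally unimodular. The target is the total profit of the edges plus $n/2$.

Giving every vertex the value $\frac12$ shows that $\LP\le\frac32n$. An integral solution must cover every edge. So it contains either the whole right side, or the whole left side and at least $n/2$ right vertices. Hence $\IP=2n$. Since $c_{\max}=2$, the inequality holds for large $n$.
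\end{proof}

\end{document}
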